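\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}

\title{An Elementary Proof of the Limit Theorem for the Maximal
Multiplicity of Block Sizes in a Random Set Partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the largest number of blocks of equal size in a uniformly
random partition of an $n$-element set. Mutafchiev and Savov proved by the
saddle point method that the subsequential weak limits of $M_n$, centered
and scaled, have the form $\max\{Z_1,Z_2-u\}$. Here $Z_1,Z_2$ are
independent standard normal variables, and $u\in[0,\infty]$ measures how
close the root of $We^W=n$ is to an integer. We give a short real-variable
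proof of their theorem. A single estimate for a moment generating function
yields both the joint normality of the two leading multiplicities and the
negligibility of all the others. It follows from a count of marked blocks
and two applications of Jensen's inequality. No contour integral, local
limit theorem or asymptotic formula for the Bell numbers is needed. We also
give an explicit subsequence for every value of $u$.
\end{abstract}

\section{Introduction}

Consider a partition of $[n]=\{1,\dots,n\}$ into non-empty blocks, and let
$\mu(j)$ be the number of its blocks with exactly $j$ elements. The
partitions of $[n]$ are counted by the Bell number $B_n$, where $B_0=1$.
The only property of these numbers that we take for granted is the
classical formula of Dobi\'nski,
\begin{equation}\label{dob}
B_k=\frac1e\sum_{m\ge1}\frac{m^k}{m!},\qquad k\ge1.
\end{equation}
For $x>0$, let $W(x)$ be the positive solution of $W(x)e^{W(x)}=x$. Since
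$xW'(x)=W(x)/(1+W(x))$, we have
\begin{equation}\label{w}
0<W'(x)<\frac1x,\qquad\text{and}\qquad
W'(x)\sim\frac1x,\quad W(x)\sim\log x\quad\text{as }x\to\infty.
\end{equation}
When no argument is shown, $W$ stands for $W(n)$.

Let $P$ be the uniform distribution on the partitions of $[n]$, with
expectation $E$. This paper concerns the statistic
\[
M_n=\max_{1\le j\le n}\mu(j).
\]

Earlier work on the multiplicities shows that $\mu(j)$ resembles a Poisson
variable with mean
\[
\lambda_j=\frac{W^j}{j!}.
\]
Sachkov \cite{S74} proved that the multiplicities of finitely many fixed
sizes are asymptotically normal and independent. Arratia and Tavar\'e
\cite{AT94} treated the $\mu(j)$ as independent Poisson variables
conditioned on the value of a weighted sum. Pittel \cite{P97} proved a total
variation approximation by such variables for sizes away from $W$. The
maximum $M_n$, however, is attained at the sizes next to $W$. Its limit laws
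were found by Mutafchiev and Savov \cite{MS18}.

Our purpose is to give a simpler proof of their result. Following
\cite{MS18}, we write
\[
d_n=\lfloor W\rfloor,\qquad f_n=W-d_n,\qquad R_n=\lambda_{d_n},\qquad
\vartheta_n=\min\{f_n,1-f_n\}.
\]
We also put
\[
c(x)=(2\pi)^{-1/4}\frac{\sqrt x}{\log^{7/4}x},
\]
and reserve $Z_1,Z_2$ for independent standard normal variables.

Three auxiliary lemmas are collected in Section \ref{sec:aux}. They are used
in Section \ref{sec:proof} to prove the following statement.

\begin{theorem}[Mutafchiev and Savov]\label{thm:main}
Let $n_1<n_2<\cdots$ be positive integers such that
$c(n_k)\vartheta_{n_k}\to u\in[0,\infty]$. Then, as $k\to\infty$, the
variables $(M_{n_k}-R_{n_k})/\sqrt{R_{n_k}}$ have the weak limit
\begin{itemize}
\item[(i)] $\max\{Z_1,Z_2\}$, if $u=0$;
\item[(ii)] $Z_1$, if $u=\infty$;
\item[(iii)] $\max\{Z_1,Z_2-u\}$, if $0<u<\infty$.
\end{itemize}
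Each of the three cases occurs.
\end{theorem}

The subsequences exhibited in \cite{MS18} belong to cases (i) and (ii). By
modifying that construction slightly, we obtain one for every prescribed
$u\in[0,\infty]$.

The only earlier proof known to us is the one in \cite{MS18}. It expresses
$P(M_n\le m)$ as a Cauchy integral of an infinite product of truncated
Poisson characteristic functions. The maximum of the independent Poisson
variables is analyzed first. The result is then carried over to partitions
by estimating the integral separately on several arcs.

We work with the partition directly, and the reason this is possible is as
follows. Fluctuations of order $\sqrt{R_n}$ are detected by marking about
$\sqrt{R_n}$ blocks. The unmarked blocks form an unrestricted partition, so
they are counted by a Bell number $B_{n-s}$, where $s$ is of order
$W\sqrt{R_n}\asymp\sqrt n\,W^{1/4}$. On this scale
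$B_{n-s}W^{n-s}/(n-s)!$ is asymptotically independent of $s$, and the count
agrees with the one for independent Poisson variables. To make this
rigorous we need only the ratios $B_{k+1}/B_k$, which Jensen's inequality
determines to within $1$. The outcome is Proposition \ref{prop:mgf}, one
estimate that holds for all block sizes at once. Besides \eqref{dob} and
basic probability, we use only Stirling's formula and the continuity theorem
for moment generating functions.

Several ingredients are due to others. The formula for the factorial moments
of the $\mu(j)$ is standard; see \cite{AT94}. The idea of deducing normality
from factorial moments of growing order is that of Gao and Wormald
\cite{GW04}, with multivariate versions in \cite{BHJ23,HW23}. We do not
invoke their theorems, because here the moments can simply be summed. The
random variable in the proof of Lemma \ref{lem:bell} is the number of urns
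in Stam's model \cite{S83}. Estimates sharper than that lemma are known by
the saddle point method \cite[Section 7.2.1.5]{K11}, \cite{GS24}, and Yu
\cite{Y09} gave a probabilistic proof of a similar bound for the most likely
number of blocks. Finally, the comparison of the $\lambda_j$ in Lemma
\ref{lem:lambda}, and the plan of discarding all but the leading sizes by an
exponential bound, come from \cite{MS18}.

\section{Preliminaries}\label{sec:aux}

Our first lemma expresses the joint generating function of two
multiplicities through the numbers
\[
q_n(s)=\frac{n!}{(n-s)!}\,\frac{B_{n-s}}{W^sB_n},\qquad s=0,1,\dots,n.
\]
We set $q_n(s)=0$ for $s>n$. The symbols $\Pb$ and $\Eb$ refer to auxiliary
random variables.

\begin{lemma}\label{lem:gf}
Let $i,j\in[n]$ be distinct and let $y,z\ge0$. If $U$ and $V$ are
independent Poisson variables with means $y\lambda_i$ and $z\lambda_j$, then
\[
E\bigl[(1+y)^{\mu(i)}(1+z)^{\mu(j)}\bigr]
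=e^{y\lambda_i+z\lambda_j}\,\Eb\,q_n(iU+jV).
\]
\end{lemma}

\begin{proof}
Count the partitions with $a$ marked blocks of size $i$ and $b$ marked
blocks of size $j$ by choosing the marked blocks first. With $s=ia+jb\le n$,
this gives
\[
E\left[\binom{\mu(i)}{a}\binom{\mu(j)}{b}\right]
=\frac{n!}{a!\,(i!)^a\,b!\,(j!)^b\,(n-s)!}\,\frac{B_{n-s}}{B_n}
=\frac{\lambda_i^a}{a!}\,\frac{\lambda_j^b}{b!}\,q_n(s).
\]
For $s>n$ the first and last expressions both vanish. Multiply by $y^az^b$
and sum over $a,b\ge0$.
\end{proof}

The numbers $q_n(s)$ will be controlled by the next inequality.

\begin{lemma}\label{lem:bell}
For every $k\ge1$,
\[
\left|\frac{B_{k+1}}{B_k}-\frac{k}{W(k)}\right|\le1.
\]
\end{lemma}

\begin{proof}
By \eqref{dob}, there is a random variable $N$ with
$\Pb(N=m)=m^k/(eB_k\,m!)$ for $m\ge1$, and its mean is
$\beta=B_{k+1}/B_k>1$. Shifting the index in \eqref{dob} in either
direction, we get
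\begin{align*}
\Eb\bigl[(1+1/N)^k\bigr]
&=\frac1{eB_k}\sum_{m\ge1}\frac{(m+1)^{k+1}}{(m+1)!}\le\beta,\\
\Eb\bigl[N(1-1/N)^k\bigr]
&=\frac1{eB_k}\sum_{m\ge1}\frac{(m-1)^{k}}{(m-1)!}=1.
\end{align*}
Both $(1+1/x)^k$ and $x(1-1/x)^k$ are convex on $[1,\infty)$. Indeed, the
former is a positive combination of powers of $1/x$, and the latter has
second derivative $k(k-1)x^{-3}(1-1/x)^{k-2}$ for $x>1$. By Jensen's
inequality, $(1+1/\beta)^k\le\beta$ and $\beta(1-1/\beta)^k\le1$, that is,
\[
\Bigl(1+\frac1\beta\Bigr)^k\le\beta\le\Bigl(1+\frac1{\beta-1}\Bigr)^k.
\]
Taking logarithms and using $1/(x+1)\le\log(1+1/x)\le1/x$, we find
\[
(\beta-1)\log\beta\le k\le(\beta+1)\log\beta.
\]
Now $k=\alpha\log\alpha$ with $\alpha=k/W(k)=e^{W(k)}>1$. Hence the left
inequality excludes $\alpha<\beta-1$, and the right one excludes
$\alpha>\beta+1$.
\end{proof}

Lemma \ref{lem:gf} gives moment generating functions only at non-negative
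arguments. It is known that this suffices for weak convergence
\cite{MRS06,Y11}, and we include the short reduction to the classical
continuity theorem. That theorem says that probability laws on $\Rb^2$
converge weakly to a law $\nu$ if, in a neighborhood of the origin, their
moment generating functions are finite and converge to the finite moment
generating function of $\nu$ (Curtiss \cite{C42}, combined with the
Cram\'er--Wold device).

\begin{lemma}\label{lem:cont}
If random vectors $\xi_n\in\Rb^2$ satisfy
$\Eb\,e^{t\cdot\xi_n}\to e^{|t|^2/2}$ for every $t\in(0,\infty)^2$, then
$\xi_n$ converges weakly to $Z=(Z_1,Z_2)$.
\end{lemma}

\begin{proof}
Let $g(x_1,x_2)=e^{x_1+x_2}$. Multiply the laws of $\xi_n$ and $Z$ by $g$
and normalize, obtaining probability laws $\nu_n$ and $\nu$. By hypothesis,
the moment generating functions of $\nu_n$ converge to that of $\nu$ on
$(-1,1)^2$, so $\nu_n\to\nu$ weakly. For every continuous $h$ with compact
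support, it follows that
\[
\Eb\,h(\xi_n)=\Eb\,g(\xi_n)\int\frac hg\,d\nu_n
\longrightarrow\Eb\,g(Z)\int\frac hg\,d\nu=\Eb\,h(Z).
\]
Since the limit is a probability law, this implies weak convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section $n$ is large. We put all multiplicities on the same
scale by setting
\[
X_j=\frac{\mu(j)-\lambda_j}{\sqrt{R_n}},\qquad j\in[n].
\]
The theorem will be deduced from the following estimate.

\begin{prop}\label{prop:mgf}
Fix $t_1,t_2\ge0$. As $n\to\infty$, uniformly over distinct $i,j\in[n]$,
\[
E\,e^{t_1X_i+t_2X_j}
=\exp\left(\frac{t_1^2\lambda_i+t_2^2\lambda_j}{2R_n}+o(1)\right).
\]
\end{prop}

We prepare for it with two lemmas, one on $\lambda_j$ and one on $q_n(s)$.
Let $d_n'=d_n-1$ if $f_n\le1/2$, and $d_n'=d_n+1$ otherwise.

\begin{lemma}\label{lem:lambda}
We have
\begin{gather}
\max_{j\ge0}\lambda_j=R_n\sim\frac{n}{\sqrt{2\pi}\,W^{3/2}},\label{first}\\
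R_n-\lambda_{d_n'}=(1+o(1))\frac{\vartheta_nR_n}{W},\label{second}\\
R_n-\lambda_j\ge\frac{R_n}{3W}\qquad\text{for }j\notin\{d_n,d_n'\}.
\label{rest}
\end{gather}
\end{lemma}

\begin{proof}
Since $\lambda_j/\lambda_{j-1}=W/j$, the maximum is attained at $j=d_n$.
Stirling's formula and $(W/d_n)^{d_n}=e^{f_n+o(1)}$ give
$R_n\sim e^W/\sqrt{2\pi W}$, which is \eqref{first}. Relation
\eqref{second} follows from
\[
1-\frac{\lambda_{d_n-1}}{R_n}=\frac{f_n}{W},\qquad
1-\frac{\lambda_{d_n+1}}{R_n}=\frac{1-f_n}{d_n+1}.
\]
Finally, $\{d_n,d_n'\}=\{m-1,m\}$ with $|m-W|\le1/2$. If $j\ge m+1$, then
$\lambda_j=\lambda_{j-1}W/j\le R_nW/(W+\frac12)$. If $j\le m-2$, then
$\lambda_j=\lambda_{j+1}(j+1)/W\le R_n(W-\frac12)/W$. Each bound implies
\eqref{rest} once $W\ge1$.
\end{proof}

\begin{lemma}\label{lem:q}
Let $L=\sqrt n\,W^{1/3}$. Then $q_n(s)\to1$ uniformly for $0\le s\le L$, and
$\max_{s\ge0}q_n(s)\to1$.
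\end{lemma}

\begin{proof}
Put $\rho_k=(k+1)B_k/B_{k+1}$, so that
\begin{equation}\label{prod}
q_n(s)=\prod_{k=n-s}^{n-1}\frac{\rho_k}{W},\qquad 0\le s\le n.
\end{equation}
By Lemma \ref{lem:bell}, as $k\to\infty$,
\begin{equation}\label{rho}
\rho_k=\frac{k+1}{k/W(k)+O(1)}=W(k)+O\Bigl(\frac{\log^2k}{k}\Bigr).
\end{equation}
For $n-L\le k<n$, relations \eqref{w} and \eqref{rho} give
$\rho_k=W+O(L/n)$. Therefore, uniformly for $s\le L$,
\[
\log q_n(s)=O\Bigl(\frac{L^2}{nW}\Bigr)=O(W^{-1/3}).
\]

For the second assertion it is enough to show that the remaining factors in
\eqref{prod}, those with $k<n-L$, are at most $1$. By \eqref{w}, we have
$W(k+\sqrt k)-W(k)\sim k^{-1/2}$. Thus \eqref{rho} yields a constant $k_0$
such that $\rho_k\le W(k+\sqrt k)$ for $k\ge k_0$. If $k_0\le k<n-L$, then
$k+\sqrt k\le n$, and so $\rho_k\le W$. The finitely many $\rho_k$ with
$k<k_0$ are also at most $W$ for large $n$.
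\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mgf}]
Apply Lemma \ref{lem:gf} with $y=e^{t_1/\sqrt{R_n}}-1$ and
$z=e^{t_2/\sqrt{R_n}}-1$. Writing $S=iU+jV$, we obtain
\[
E\,e^{t_1X_i+t_2X_j}
=\exp\left(\lambda_i\Bigl(y-\frac{t_1}{\sqrt{R_n}}\Bigr)
+\lambda_j\Bigl(z-\frac{t_2}{\sqrt{R_n}}\Bigr)\right)\Eb\,q_n(S).
\]
As $\lambda_i,\lambda_j\le R_n$, Taylor's formula shows that the exponent
equals $(t_1^2\lambda_i+t_2^2\lambda_j)/(2R_n)+O(R_n^{-1/2})$. Next,
$l\lambda_l=W\lambda_{l-1}\le WR_n$ for all $l\ge1$, so by \eqref{first},
\[
\Eb\,S\le(y+z)WR_n=O(W\sqrt{R_n})=O(\sqrt n\,W^{1/4})=o(L).
\]
Markov's inequality gives $\Pb(S>L)\to0$, and then Lemma \ref{lem:q} gives
$\Eb\,q_n(S)\to1$. None of these error bounds depends on $i$ or $j$.
\end{proof}

The main result now follows by using the proposition twice.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have
\begin{equation}\label{max}
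\frac{M_n-R_n}{\sqrt{R_n}}=\max\{X_{d_n},\,X_{d_n'}-u_n,\,Y_n\},
\end{equation}
where
\[
u_n=\frac{R_n-\lambda_{d_n'}}{\sqrt{R_n}},\qquad
Y_n=\max_{j\in[n]\setminus\{d_n,d_n'\}}
\Bigl(X_j-\frac{R_n-\lambda_j}{\sqrt{R_n}}\Bigr).
\]

Proposition \ref{prop:mgf} with $(t_1,t_2)=(1,0)$ shows that
$E\,e^{X_j}\le e^{1/2+o(1)}\le2$ for all $j\in[n]$. Bounding the maximum by
a sum and using \eqref{rest} and \eqref{first}, we get
\[
E\,e^{Y_n}\le2n\exp\Bigl(-\frac{\sqrt{R_n}}{3W}\Bigr)\longrightarrow0.
\]
Hence $Y_n\to-\infty$ in probability.

By \eqref{second}, $\lambda_{d_n'}\sim R_n=\lambda_{d_n}$. So Proposition
\ref{prop:mgf} with $(i,j)=(d_n,d_n')$, together with Lemma \ref{lem:cont},
shows that $(X_{d_n},X_{d_n'})$ converges weakly to $(Z_1,Z_2)$.

Lastly, \eqref{second}, \eqref{first} and $W\sim\log n$ give
\[
u_n=(1+o(1))\frac{\vartheta_n\sqrt{R_n}}{W}=(1+o(1))\,c(n)\vartheta_n,
\]
so that $u_{n_k}\to u$. If $u<\infty$, the continuous mapping theorem shows
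that \eqref{max} converges weakly along $\{n_k\}$ to $\max\{Z_1,Z_2-u\}$.
This proves (i) and (iii). If $u=\infty$, then $X_{d_n'}-u_n$ also tends to
$-\infty$ in probability along $\{n_k\}$, and the limit is $Z_1$. This
proves (ii).

It remains to realize a given $u\in[0,\infty]$. Take
$\varepsilon_k=u/c(ke^k)$ if $u<\infty$, and $\varepsilon_k=1/4$ if
$u=\infty$. Set
\[
x_k=(k+\varepsilon_k)e^{k+\varepsilon_k},\qquad n_k=\lceil x_k\rceil.
\]
Then $W(x_k)=k+\varepsilon_k$, and $0\le W(n_k)-W(x_k)\le1/x_k$ by
\eqref{w}. For large $k$ we have $0\le\varepsilon_k\le1/4$, so the $n_k$
increase strictly and $\vartheta_{n_k}=\varepsilon_k+O(1/n_k)$.
Consequently,
\[
c(n_k)\vartheta_{n_k}=c(n_k)\varepsilon_k+o(1).
\]
For $u=\infty$ this tends to infinity. For $u<\infty$ we have
$\varepsilon_k\to0$, hence $n_k\sim ke^k$ and $c(n_k)\varepsilon_k\to u$.
\end{proof}

\end{document}
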